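# Anderson localization with an arbitrary energy profile in two, three and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in any dimension $d\ge2$, the inverse localization length of a quantum particle can be made to follow any positive continuous function of the energy, on any finite window and to any prescribed accuracy. The disorder is bounded, smooth, statistically homogeneous and isotropic, and has a finite correlation range. The spectrum has no gap in the window. In particular, localization can strengthen with energy across the whole window by an arbitrary factor. Neither the Born approximation nor the self-consistent theory is used.

---

Interference between multiply scattered paths can stop the spreading of a wave in a random medium [1]. The eigenstates then decay exponentially, at a rate called the Lyapunov exponent (inverse localization length). Scaling theory predicts when this Anderson localization (AL) occurs [2], but the energy dependence of the rate is set by the medium. For structureless disorder in free space, faster particles are expected to be less localized.

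Piraud, Aspect and Sanchez-Palencia predicted that tailored speckle correlations reverse this trend in a limited energy range [3] (see also Refs. [4,5]). They used the Born approximation in one dimension (1D) and the self-consistent theory in 2D and 3D. In 1D much more is understood. The Born formula can be inverted to design a profile [6], and nonperturbative inverse theories exist for periodic [7] and stationary [8] operators. For $d\ge2$, the energy dependence in correlated media has mostly been studied by self-consistent theory [9] or numerically [10]. Localization has been proved at strong disorder and near band edges [11,12]. A recent preprint proves it at every disorder strength for the 2D lattice model with independent uniform site energies [13]. These proofs do not determine the profile of the decay rate, which requires matching upper and lower bounds.

Here we obtain such bounds and show that every profile can be approached. The idea is to fill a forbidden background with randomly oriented wires, so that a nearly straight chain of wires joins any two distant points. We first design one wire. We then prove that the network is localized at least at the rate of the wire, and that interference between chains cannot make the decay faster. We end by comparing quantum and classical localization.

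Let $H=-\Delta+V$ on $\mathbb R^d$, with $\hbar=2m=1$, and let $B(x,r)$ denote a closed ball. As in Ref. [3], the observable is the stationary density of a wave packet of narrow energy width. For an initial state $\varphi$ and the spectral projector $P_J$ on an energy interval $J$, it is

$$n_J(x)=\lim_{T\to\infty}\frac1T\int_0^T dt\int_{B(x,1)}\big|e^{-iHt}P_J\varphi\big|^2 .$$

**Theorem.** *Let $d\ge2$, let $I$ be a compact interval, let $f:I\to(0,\infty)$ be continuous, and let $\varepsilon>0$. There is a smooth, uniformly bounded random potential $V$ whose law is invariant under all translations and rotations, and whose restrictions to regions more than a fixed distance apart are independent, such that almost surely:*

*(i) The spectrum of $H$ contains $I$ and is pure point there.*

*(ii) Every eigenstate of energy $E\in I$ obeys $|\psi(x)|\le C_\psi e^{-[f(E)-\varepsilon]|x|}$.*

*(iii) For every normalized, continuous, compactly supported $\varphi\ge0$ and every interval $J\subset I$ of length at least $\varepsilon$,*

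$$\left|-\frac{\ln n_J(x)}{2|x|}-\inf_J f\right|\le\varepsilon\quad\text{for all sufficiently large }|x|. \tag{1}$$

Equation (1) holds for individual realizations and in all directions. Since $J$ can be as narrow as $\varepsilon$, it resolves the whole profile $f$.

Shifting the energy and halving $\varepsilon$, we may assume that $I\subset[2,\infty)$ and that $f$ is smooth and positive on $I'=I+[-1,1]$. We set

$$\eta=\tfrac1{20}\min\big(1,\varepsilon,\min\nolimits_I f\big),\qquad \rho=\max I+3,$$

and fix $0<\delta\le\eta$ such that $f$ varies by at most $\eta$ over distances up to $\delta$. The letters $C,C'$ denote constants that may change from line to line.

---

We begin with the geometry of the disorder. Take a Poisson process of oriented unit segments ("sticks") with density $\lambda$ and isotropic orientations, and let $0<b<1$. Delete from each stick the points closer than $b$ to another stick. Shorten each remaining piece by $b$ at both ends, and keep it if its length is still at least $b$. We call the resulting pieces *rods*. They are at least $b$ apart.

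For any $\kappa>0$, we can choose $\lambda$ and $b$ so that the following holds almost surely.

**(P)** *Every sufficiently distant point $x$ is joined to the origin by a polygonal path made of whole rods, of total length at most $|x|$, and of other segments, of total length at most $\kappa|x|$.*

To see this, call a unit segment *served* if some stick has its endpoints within $\kappa/8$ of those of the segment, and carries rods of total length above $1-\kappa/8$. A stick meets finitely many others, each in one point, so the length it loses tends to zero with $b$. The probability of being served therefore exceeds $1-\kappa/8$ if $\lambda$ is large and then $b$ is small.

For $x\in\mathbb Z^d$, cut $[0,x]$ into unit segments and a remainder. Segments more than a fixed distance apart are served independently. By Hoeffding's inequality on independent subfamilies and the Borel–Cantelli lemma, the unserved fraction is at most $\kappa/4$ for all large $x$. Following the serving sticks gives an off-rod length at most $5\kappa|x|/8+O(1)$. A general $x$ is reached from a nearby lattice point of no larger norm. This proves (P).

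Now dilate the configuration by a large factor $\ell$. Shorten each rod $j$ to the largest length $D_j$ that is a multiple of a period $p\ll b\ell$. The 1D analysis below provides a smooth $p$-periodic function $v_p$ and constants $A,\Gamma$ independent of $p$, with $|v_p|\le A$. Set $V_0=(\Gamma+1)^2+\rho+2$.

Choose a smooth radial well $U(y)$ on $\mathbb R^{d-1}$, constant for $|y|\ge1$, such that $H_\perp=-\Delta_y+U$ has its ground state at energy $0$ and the rest of its spectrum in $[A+V_0,\infty)$. It suffices to rescale a compactly supported well with a bound state and add a constant. Then $U\ge A+V_0$ for $|y|\ge1$. Let $M=V_0+\sup|U|$, and let $\xi$ be a smooth monotone step from $0$ on $s\le0$ to $1$ on $s\ge1$. In the axial and transverse coordinates $(s,y)$ of rod $j$, define

$$V_j=U(y)+M+\xi(s)\,\xi(D_j-s)\,[v_p(s)-M]+\omega_j,\qquad V=V_0+\sum_j\chi_j\,(V_j-V_0). \tag{2}$$

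The offsets $\omega_j$ are independent and uniform on $[0,\omega_0]$, with $\omega_0\le\delta$. The smooth axisymmetric cutoff $0\le\chi_j\le1$ depends only on rod $j$. It equals $1$ within $b\ell/4$ of the rod and vanishes beyond $b\ell/3$.

This potential has the required invariance and finite range. Moreover, $|V|\le2M+1$ everywhere, and $V\ge V_0$ outside the *cores* $\{0\le s\le D_j,\ |y|\le1\}$. For a set $S$ of rods, $H_S$ denotes the Hamiltonian with the sum in Eq. (2) restricted to $S$.

---

Consider now the 1D problem. Let $\gamma_p(z)\ge0$ be the Floquet decay rate of $-\partial_s^2+v_p$ at complex energy $z$. We construct $v_p$, with spectrum starting at $0$, and a continuous subharmonic function $\gamma$ on $\mathbb C$, such that:

**(W1)** *$\gamma=f$ on $I'$. The function $\gamma$ is harmonic off $[0,\infty)$, but is not harmonic in any disk centered on $I'$.*

**(W2)** *As $p\to\infty$, $\gamma_p\to\gamma$ locally uniformly off $[0,\infty)$, in $L^1_{\rm loc}(\mathbb C)$, and in $L^1(I')$.*

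We then set $\Gamma=1+\max_{|z|\le\rho}\gamma$. This step follows the inverse theory of Refs. [7,8].

For a smooth, even, compactly supported $g\ge0$, let

$$\Theta(k)=k+\mathcal C[g](k),\qquad \mathcal C[g](k)=\frac1\pi\int\frac{g(t)\,dt}{t-k},\qquad \operatorname{Im}k>0 .$$

We want $g$ to vanish near $0$, to equal $f(t^2)$ for $t^2\in I'$, and to give $\operatorname{Re}\Theta'\ge1/2$. Start from any $g_0$ with the first two properties, supported in $[-t_1+2,t_1-2]$. On the real axis, $\operatorname{Re}\mathcal C[g_0]'$ is bounded, and it is nonnegative off the support of $g_0$.

The semicircle $\sigma(t)=\sqrt{(t-t_1)(t_2-t)}$ on $[t_1,t_2]$ has

$$\mathcal C[\sigma](k)=\sqrt{(k-t_1)(k-t_2)}-k+(t_1+t_2)/2 .$$

Thus $\operatorname{Re}\mathcal C[\sigma]'$ equals $-1$ on $(t_1,t_2)$ and is nonnegative elsewhere on the real axis. As $t_2\to\infty$, it tends to $+\infty$ uniformly on $|t|\le t_1-1$. Add to $g_0$ the function $[\sigma(t)+\sigma(-t)]/2$, smoothed with an even nonnegative mollifier supported in $[-1,1]$. For large $t_2$, the resulting $g$ gives $\operatorname{Re}\Theta'\ge1/2$ on the real axis, and hence in the upper half-plane.

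It follows that $\Theta$ is injective. It maps the half-plane onto the region above the graph of an even, continuous function $h\ge0$, with $h(0)=0$ and support in some interval $[-T,T]$. Define $\gamma(k^2)=\operatorname{Im}\Theta(k)$. Then $\gamma(\bar z)=\gamma(z)$, while the upward normal derivative of $\gamma$ on $I'$ is strictly positive. This gives (W1).

We use the Marchenko–Ostrovskii theorem [7] in the following form. Remove from the upper half-plane finitely many vertical slits, based at nonzero multiples of $\pi/p$ and symmetric about the imaginary axis. Let $\Theta_p$ map the upper half-plane conformally onto this comb, with $\Theta_p(0)=0$ and $\Theta_p(k)\sim k$ at infinity. Then there is a smooth real $p$-periodic potential $v_p$ whose spectrum starts at $0$ and for which $\gamma_p(k^2)=\operatorname{Im}\Theta_p(k)$. We give the slit at $\pi n/p$ the height $h(\pi n/p)$.

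Let $K_p$ be the union of $[-T,T]$, the slits and their mirror images. These connected compact sets lie in

$$K=\{w:\ |\operatorname{Re}w|\le T,\ |\operatorname{Im}w|\le h(\operatorname{Re}w)\}$$

and converge to $K$ in the Hausdorff distance. By reflection, $\Theta_p$ maps the exterior of $[-2r_p,2r_p]$ onto that of $K_p$, where $r_p=\operatorname{cap}K_p\le\operatorname{cap}K$ is the logarithmic capacity. Carathéodory's kernel theorem for these exterior domains gives $\Theta_p\to\Theta$ locally uniformly in the open half-plane.

All spectral gaps lie in $[0,A]$, with $A=4(\operatorname{cap}K)^2$. The trace formula [14] reads $v_p(s)=\sum_n[E_n^-+E_n^+-2\mu_n(s)]$, where $\mu_n(s)$ lies in the gap $[E_n^-,E_n^+]$. Hence $|v_p|\le A$.

We also need a compactness theorem [15]. A sequence $u_n$ of subharmonic functions on a domain, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $u$. Along that subsequence,

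$$\limsup_n\ \sup_X\,(u_n-w)\le\sup_X\,(u-w) \tag{3}$$

for every compact $X$ and continuous $w$.

The $\gamma_p$ are subharmonic on $\mathbb C$ [16], and they are locally uniformly bounded because $|v_p|\le A$. Therefore $\gamma$ is subharmonic, $\gamma_p\to\gamma$ in $L^1_{\rm loc}$, and $\gamma_p\le\gamma+o(1)$ on compact sets. The Poisson formula at $k=i$ gives

$$\frac1\pi\int\frac{\gamma(t^2)-\gamma_p(t^2)}{1+t^2}\,dt=\gamma(-1)-\gamma_p(-1)\to0 .$$

The integrand is supported in a fixed interval and is at least $-o(1)$. It thus tends to zero in $L^1$, which completes (W2).

---

We now pass to $d$ dimensions. The two ends of a rod are described by

$$H_\pm=-\partial_s^2+M+\xi(\pm s)\,[v_p(s)-M]\ \ge0 .$$

Below $M$, their spectra consist of the bands of $v_p$ and countably many eigenvalues. Fix $p$, $b$, a margin $0<\alpha\le1$, and a compact set $Z\subset\{|\zeta|\le\rho+1\}$ disjoint from both spectra. We claim the following bound of Combes–Thomas type [17].

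**(R)** *Let $\ell$ be large, $|z|\le\rho$ and $0\le m\le\Gamma$. Suppose that $z-\omega_j\in Z$ and $\gamma_p(z-\omega_j)\ge m+\alpha$ for all $j\in S$. Then $z$ is outside the spectrum of $H_S$, and*

$$\big\|e^{q\cdot x}(H_S-z)^{-1}e^{-q\cdot x}\big\|\le C\quad\text{for all }q\in\mathbb R^d,\ |q|\le m, \tag{4}$$

*where $C$ is independent of $S$, $\ell$, $z$ and $m$.*

Write $H^q=e^{q\cdot x}He^{-q\cdot x}$. It suffices to prove, for all test functions $u$ and all $|q|\le m$, that

$$\|u\|_{H^1}\le C\,\|(H_S^q-z)u\| . \tag{5}$$

Indeed, invertibility then extends from $q=0$ by continuity, and analytic continuation from imaginary $q$ identifies the inverse with the operator in Eq. (4). If the potential is at least $V_0$ on the support of $u$, Eq. (5) follows by taking the real part of the quadratic form.

Next consider $\mathcal H_\pm=H_\pm+H_\perp$ at $\zeta=z-\omega_j$, with resolvent $G$. The Green function of $H_\pm$ is the product of its two decaying solutions divided by their Wronskian. The rates are $\gamma_p(\zeta)$ on the periodic side and $\operatorname{Re}\sqrt{M-\zeta}\ge\Gamma+1$ on the other. This Green function is therefore at most $Ce^{-(m+\alpha)|s-s'|}$ in modulus, uniformly on $Z$. For $q$ along the axis, Schur's test gives the weighted bound for $G$ on the transverse ground state. On the other transverse modes, whose energies are at least $V_0$, the real part of the form gives it.

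For general $q$, let $X=(V_0+2M)\mathbf 1_{|y|\le1}$ and $G'=(\mathcal H_\pm+X-\zeta)^{-1}$. The potential in $G'$ is at least $V_0$, so $G'$ obeys the weighted bound for all $|q|\le\Gamma$. In the identity

$$G=G'+G'XG'+G'XGXG',$$

the transverse part of the weight is bounded above and below on the support of $X$. Thus Eq. (4), and hence Eq. (5), holds for $\mathcal H_\pm$ at $\zeta$.

Finally, take a smooth partition of unity $\sum_i\vartheta_i^2=1$ with bounded overlap, supports of diameter at most $b\ell/10$, and first and second derivatives $O(1/b\ell)$. If a support misses all cores, the potential is at least $V_0$ on it. Otherwise it sees one rod and at most one of its ends, so $H_S$ coincides there with a copy of $\mathcal H_\pm+\omega_j$. Summing the local estimates for $\vartheta_iu$ gives

$$\|u\|_{H^1}^2\le C\|(H_S^q-z)u\|^2+C(b\ell)^{-2}\|u\|_{H^1}^2 .$$

For large $\ell$ this is Eq. (5), and (R) is proved. The same partition applied to the quadratic form gives $H\ge-C(b\ell)^{-2}$.

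At real energies, a few rods violate the hypothesis of (R). We control them by a multiscale analysis [11], given in full because the rate must be preserved. We fix the geometry and use only the randomness of the $\omega_j$.

By (W2), there is a finite union of compact intervals $Z_p\subset I'$, disjoint from the spectra of $H_\pm$, on which $\gamma_p\ge f-\eta$, and such that $|I'\setminus Z_p|\to0$ as $p\to\infty$. Here we used that $\gamma_p=0$ on the bands. If $E\in I$ and $E-\omega_j\in Z_p$ for all $j\in S$, then (R) applies with $m=f(E)-3\eta$ and $\alpha=\eta$.

For $r\ge\ell$, let $H_{x,r}$ retain the rods whose cutoffs meet $B(x,r)$. There are at most $C(r/b\ell)^d$ of them. By Neumann bracketing, $H_{x,r}$ has at most $Cr^d$ eigenvalues below $\rho$. Since $V\ge V_0\ge\rho+2$ off the cores, each corresponding normalized eigenstate has weight at least $c_0=1/(V_0+2M+1)$ in the cores. Its eigenvalue therefore rises at rate at least $c_0$ when all offsets rise together.

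A common shift $t=3\tau/c_0$ thus moves any eigenvalue that is at least $E-\tau$ above $E+\tau$. It changes the law of the offsets by at most $t/\omega_0$ per rod in total variation. Summing over the ordered eigenvalues gives the Wegner estimate [18]

$$\Pr\big[\operatorname{dist}(E,\operatorname{spec}H_{x,r})\le\tau\big]\le Cr^{2d}\tau/\omega_0,\qquad E\in I,\ \tau\le1. \tag{6}$$

Define scales and rates by

$$L_0=\ell,\quad L_{\nu+1}=Y_\nu L_\nu,\quad Y_\nu=2^\nu Y,\qquad m_0=f(E)-4\eta,\quad m_{\nu+1}=m_\nu(1-48/Y_\nu),$$

with $Y=96\Gamma/\eta$. Then $m_\nu\ge f(E)-5\eta$ for all $\nu$. Call a point $x$ *$\nu$-regular* at energy $E$ if every solution of $Hu=Eu$ on $\mathbb R^d$ satisfies

$$|u(x)|\le e^{-m_\nu L_\nu}\max_{B(x,L_\nu)}|u| . \tag{7}$$

To each $x$ in the lattice $\Lambda_\nu=(L_\nu/\sqrt d)\,\mathbb Z^d$ we attach a set $\mathcal E_\nu(x)\subset I$ of excluded energies, which is a finite union of closed intervals. An energy $E$ belongs to $\mathcal E_0(x)$ if $E-\omega_j$ lies in the closure of $I'\setminus Z_p$ for some rod of $H_{x,2\ell}$. It belongs to $\mathcal E_{\nu+1}(x)$ if either of the following holds:

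- $E\in\mathcal E_\nu(y)\cap\mathcal E_\nu(y')$ for some $y,y'\in\Lambda_\nu\cap B(x,3L_{\nu+1})$ with $|y-y'|>10L_\nu$;
- $\operatorname{dist}(E,\operatorname{spec}H_{y,12L_\nu})\le e^{-\sqrt{L_\nu}}$ for some $y\in\Lambda_\nu\cap B(x,3L_{\nu+1})$.

We claim that, for large $\ell$, $E\notin\mathcal E_\nu(x)$ implies that every point of $B(x,L_\nu)$ is $\nu$-regular.

Let $\vartheta$ be a cutoff equal to $1$ near $B(c,r-1)$ and supported inside $B(c,r)$. Any solution obeys

$$\vartheta u=(H_{c,r}-E)^{-1}[-\Delta,\vartheta]u . \tag{8}$$

Interior elliptic estimates bound the norm of the source by $Cr^d$ times the maximum of $|u|$ on the shell $r-1\le|x-c|\le r$. They also bound point values of $u$ by local $L^2$ norms. With $r=\ell$, Eqs. (4) and (8) prove the claim for $\nu=0$.

Suppose the claim holds at scale $\nu$, and let $E\notin\mathcal E_{\nu+1}(x)$. All $\nu$-irregular points of $B(x,2L_{\nu+1})$ then lie in one ball $B(c,11L_\nu)$, with $\|(H_{c,12L_\nu}-E)^{-1}\|\le e^{\sqrt{L_\nu}}$. Start from $x_0\in B(x,L_{\nu+1})$ with $u(x_0)\ne0$, and take steps as long as the current point is within $L_{\nu+1}-24L_\nu$ of $x_0$.

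Outside $B(c,11L_\nu)$, use Eq. (7). This moves by at most $L_\nu$ and multiplies $|u|$ by at least $e^{m_\nu L_\nu}$. Inside that ball, use Eq. (8) with $r=12L_\nu$, followed by Eq. (7) on the shell. This leads to a point of $B(c,13L_\nu)$ and at least doubles $|u|$, because $CL_\nu^de^{\sqrt{L_\nu}-m_\nu L_\nu}\le1/2$.

The walk stays in $B(x_0,L_{\nu+1})$, where $u$ is bounded, so it terminates. Its net displacement from the start of the first step of the second kind to the end of the last one is at most $24L_\nu$. It therefore contains at least $Y_\nu-48$ steps of the first kind. This is Eq. (7) at scale $\nu+1$, and the claim follows.

The set $\mathcal E_\nu(y)$ depends only on the rods of $H_{y,4L_\nu}$. Two such sets are thus independent when $|y-y'|>10L_\nu$. For $P_\nu=\sup_{x,E}\Pr[E\in\mathcal E_\nu(x)]$, we obtain from the definitions and Eq. (6)

$$P_0\le Cb^{-d}\,|I'\setminus Z_p|/\omega_0,\qquad P_{\nu+1}\le CY_\nu^{2d}P_\nu^2+C'L_{\nu+1}^{2d}e^{-\sqrt{L_\nu}} .$$

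Here $C$ depends only on $d$, and $C'$ is independent of $\ell$. Fix $P_*<1$ so small that $2CY_\nu^{2d}P_*^{(3/2)^\nu/2}\le1$ for all $\nu$. Take $p$ so large that $P_0\le P_*$. Since $\sqrt{L_\nu}\ge2^\nu\sqrt\ell$, induction gives $P_\nu\le P_*^{(3/2)^\nu}$ for large $\ell$.

To treat all energies at once, let $N_\nu$ bound the number of intervals in $\mathcal E_\nu$. Finite unions and intersections create no new endpoints, so $N_{\nu+1}\le CY_\nu^d(N_\nu+L_\nu^d)$ and $N_\nu=e^{O(\nu^2)}$. If two such sets meet, a left endpoint of one lies in the other. For independent sets this has probability at most $2N_\nu P_\nu$. There are $e^{O(\nu^2)}$ pairs in $\Lambda_\nu\cap B(0,3L_{\nu+2})$. By the Borel–Cantelli lemma, almost surely, for all large $\nu$ and all $E\in I$, any two $\nu$-irregular points of $B(0,2L_{\nu+2})$ are within $12L_\nu$ of each other.

Let $u$ be a solution, let $R=|c|+|x-c|\in[L_{\nu+1},L_{\nu+2})$ be large, and suppose that $c$ is $\nu$-irregular. Starting at $x$, we can apply Eq. (7) at least $|x-c|/L_\nu-13$ times. Since $L_\nu=o(R)$,

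$$|u(x)|\le e^{\eta|c|-[f(E)-6\eta]\,|x-c|}\max_{B(0,2R)}|u| . \tag{9}$$

If $u$ is polynomially bounded, any point $c$ with $u(c)\ne0$ is irregular at all large scales, so $u$ decays exponentially. Almost every energy with respect to the spectral measure admits a nonzero polynomially bounded solution [19]. Hence the spectrum in $I$ is pure point, and (ii) holds.

We next derive uniform bounds, in the manner of Ref. [20]. Choose an orthonormal basis of eigenstates $\psi_a$ with energies $E_a\in I$, and let $c_a$ maximize $|\psi_a|$. This point is irregular at every scale, and $|\psi_a(c_a)|\le C$. Equation (9) therefore holds for all $x$, with $c=c_a$ and the maximum replaced by a random constant independent of $a$.

For large $r$, each state with $|c_a|\le r$ then has at least half its weight in $B(0,2r)$. Since $\operatorname{Tr}(\mathbf 1_{B(0,2r)}P_I)\le Cr^d$ for bounded potentials [19], there are at most $Cr^d$ such states. Equation (9) also gives

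$$|\langle\psi_a,\varphi\rangle|\;\|\psi_a\|_{L^2(B(x,1))}\le Ce^{-\eta|c_a|}\,e^{-[f(E_a)-9\eta](|c_a|+|x-c_a|)} . \tag{10}$$

For pure point spectrum, $n_J(x)=\sum_{E\in J}\|P_{\{E\}}\varphi\|^2_{L^2(B(x,1))}$. Summing Eq. (10) yields

$$n_J(x)^{1/2}\le Ce^{-(\inf_Jf-9\eta)|x|}. \tag{11}$$

---

We now prove the opposite inequality. The difficulty is that many chains of rods contribute at $x$, with comparable amplitudes and different signs. Below the spectrum, however, all amplitudes are positive. We transfer a lower bound from there to $I$ by analyticity in the energy.

Let $\Omega_\theta=\{z:\ |z|\le\rho,\ \operatorname{dist}(z,[0,\infty))\ge\theta\}$. The transfer rests on the following fact.

**(T)** *There is $\theta\in(0,1)$, depending only on $\gamma,I,\eta,\delta$, with this property. Let $R\ge1/\theta$, and let $\mu$ be a signed measure on $[-\theta/2,\infty)$ of total variation at most $1$. Suppose that $F(z)=\int d\mu(t)/(t-z)$ satisfies*

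$$|F(z)|\le e^{-[\gamma(z)-\theta]R}\ \text{ on }\Omega_\theta,\qquad |F(-1)|\ge e^{-[\gamma(-1)+\theta]R}. \tag{12}$$

*Then $|\mu|\big([E-\delta/2,E+\delta/2]\big)\ge e^{-[f(E)+\eta]R}$ for every $E\in I$.*

If not, there are counterexamples $\mu_n,R_n,E_n$ with $\theta_n\to0$ and $E_n\to E$. The functions

$$u_n=R_n^{-1}\ln|F_n|+\gamma-\theta_n$$

are subharmonic and nonpositive on open sets that exhaust the connected domain $\{|z|<\rho\}\setminus[0,\infty)$. They satisfy $u_n(-1)\to0$. By the compactness theorem and Eq. (3), a subsequence converges to a subharmonic $u\le0$ with $u(-1)=0$. The maximum principle gives $u\equiv0$. Along a further subsequence, $R_n^{-1}\ln|F_n|\to-\gamma$ almost everywhere.

Remove from $\mu_n$ its part in $[E_n-\delta/2,E_n+\delta/2]$, and call the new transform $\tilde F_n$. Take a disk centered at $E$, of radius below $\delta/4$, on which $\gamma<f(E)+\eta/2$. For large $n$, the $\tilde F_n$ are analytic and uniformly bounded in this disk. By assumption,

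$$|F_n(z)-\tilde F_n(z)|\le e^{-[f(E_n)+\eta]R_n}/|\operatorname{Im}z| ,$$

which is exponentially smaller than $|F_n(z)|$ at almost every point of the disk. The subharmonic functions $R_n^{-1}\ln|\tilde F_n|$ thus also tend to $-\gamma$ almost everywhere there. By compactness, the continuous function $-\gamma$ is subharmonic in the disk. Since $\gamma$ is subharmonic too, it is harmonic there. This contradicts (W1) and proves (T).

We apply (T) with $R=|x|$ to

$$F(z)=\langle\varphi_x,(H-z)^{-1}\varphi\rangle,$$

where $\varphi_x$ is the normalized indicator of $B(x,1)$. Its measure $\mu_x$ has total variation at most $1$, and is supported in $[-\theta/2,\infty)$ for large $\ell$.

Consider the first inequality of Eq. (12). For small $\omega_0$ and large $p$, (W2) gives $\gamma_p(z-\omega_j)\ge\gamma(z)-\theta/4$ on $\Omega_\theta$, for all $j$. Apply (R) to all rods, with $Z=\Omega_\theta-[0,\omega_0]$, $\alpha=\theta/4$ and $m=\gamma(z)-\theta/2$. This gives the inequality for large $|x|$. Where this $m$ would be negative, the trivial bound $|F|\le2/\theta$ suffices.

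For the second inequality, let $u=(H+1)^{-1}\varphi$. This function is strictly positive, since $-1$ lies below the spectrum. At distance at least $1$ from the support of $\varphi$, Harnack's inequality and the interior gradient estimate give

$$|\nabla\ln u|\le C_{\rm H}, \tag{13}$$

where $C_{\rm H}$ depends only on $d$ and $M$.

Along a rod far from that support there is a better bound. Choose $r_\perp$ such that the positive Dirichlet ground state $\Phi$ of $H_\perp$ in $|y|<r_\perp$ has energy $e_\perp\le\omega_0$. Put $\zeta=-1-e_\perp-\omega_j$. Let $Q$ solve $-Q''+v_pQ=\zeta Q$, with $Q(1)=1$ and $Q(s_1)=0$, where $s_1=D_j-1$.

For large $\ell$, $(H+1)(Q\Phi)=0$ in the cylinder $\{1<s<s_1,\ |y|<r_\perp\}$. The function $Q\Phi$ vanishes on its boundary except on the face $s=1$. Equation (13) on that face and the maximum principle for the positive operator $H+1$ give $u(s,y)\ge C^{-1}u(0,0)\,Q(s)\Phi(y)$ in the cylinder.

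Since $\zeta<0$, the decaying and growing Floquet solutions $w_-$ and $w_+$ can be taken positive. The function $Q$ is proportional to $w_--w_+\,w_-(s_1)/w_+(s_1)$, so

$$Q(s_1-p)\ge2\sinh[p\gamma_p(\zeta)]\,\frac{w_-(s_1)}{w_-(1)}\ge C^{-1}e^{-\gamma_p(\zeta)D_j}.$$

Crossing a rod in either direction therefore lowers $\ln u$ by at most $\gamma_p(\zeta)D_j+C$. The constant is independent of $\ell$, and includes the end pieces of length $O(p)$, which are handled by Eq. (13).

Now follow the path of (P), from its last vertex in a fixed large ball around the support of $\varphi$. It contains at most $|x|/b\ell$ rods. Using Eq. (13) between rods, we find

$$-\frac{\ln F(-1)}{|x|}\le\max_{-1-2\omega_0\le\zeta\le-1}\gamma_p(\zeta)+C_{\rm H}\kappa+\frac{C}{b\ell}+O(1/|x|).$$

For small $\kappa$ and $\omega_0$, large $p$, and then large $\ell$, the right side is eventually below $\gamma(-1)+\theta$. This establishes Eq. (12).

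An interval $J$ of length at least $\varepsilon$ contains some $[E-\delta/2,E+\delta/2]$ with $f(E)\le\inf_Jf+\eta$. Hence (T) gives

$$e^{-(\inf_Jf+2\eta)|x|}\le|\mu_x|(J)=\sum_{E\in J}|\langle\varphi_x,P_{\{E\}}\varphi\rangle| .$$

At most $C|x|^d$ eigenvalues have a basis state with $|c_a|\le\Gamma|x|/\eta$. By the Cauchy–Schwarz inequality, they contribute at most $C|x|^{d/2}n_J(x)^{1/2}$. By Eq. (10), the others contribute at most $Ce^{-11\Gamma|x|}$, which is negligible. Thus

$$n_J(x)^{1/2}\ge C^{-1}|x|^{-d/2}e^{-(\inf_Jf+2\eta)|x|}. \tag{14}$$

Equations (11) and (14) prove (iii).

It remains to exclude spectral gaps. For large $p$, every subinterval of $I'$ of length $c_0\omega_0/3$ meets a band of $v_p$. Otherwise infinitely many $\gamma_p$ would be harmonic in one disk centered on $I'$, and so would their limit $\gamma$. A Bloch wave times the transverse ground state, cut off smoothly inside a rod, is an approximate eigenstate whose error vanishes as $\ell\to\infty$.

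For any $E\in I$, an isolated rod with zero offset therefore has an eigenvalue in $[E-c_0\omega_0,E]$. This eigenvalue rises at rate at least $c_0$ with the offset, so it equals $E$ for some offset in $[0,\omega_0]$. Almost surely the sample contains rods arbitrarily far from all others, with offsets arbitrarily close to any given value. Weyl's criterion then places all of $I$ in the spectrum.

The choices of parameters are compatible. The data $f,I,\varepsilon$ fix $\gamma,A,\Gamma,U,M,P_*$ and $\theta$. We next choose $\kappa$ and $\omega_0$, then $\lambda$ and $b$, then $p$, and finally $\ell$. No choice depends on $\varphi$ or $J$. This completes the proof of the theorem.

---

To conclude, isotropy and a finite correlation range place no restriction on the energy profile of AL, at any finite resolution and in any dimension $d\ge2$. The increase with energy predicted in Ref. [3] for 2D and 3D can be realized rigorously. It can extend over any window and reach any ratio, and the profile can have any number of maxima at prescribed positions and heights.

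The potentials used here are strong and non-Gaussian, and they are tailored beyond their power spectrum. The theorem therefore does not test the self-consistent predictions for the particular speckles of Ref. [3]. We have also not estimated the correlation range needed for a given accuracy, and Eq. (1) concerns distances large compared with that range.

We finally turn to the proposal of Ref. [3] that an increasing exponent distinguishes quantum from classical localization. In the potential (2), the classically allowed region at energies in $I$ lies inside the cores, so classical particles are trapped. However, *the theorem also holds with a potential whose classically allowed region percolates at every energy in $I$.*

To see this, draw a sphere of radius $3\ell$ around the first end of each rod. Let $0\le\beta_j\le1$ be a smooth radial function equal to $1$ on this sphere and supported within a distance $\tau$ of it. Add to $V$ the term

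$$W=-(2M+1)\Big[1-\prod_j(1-\beta_j)\Big],$$

so that $V+W\le0$ on all the spheres. The served edges of $\ell\mathbb Z^d$ form a finitely dependent bond process of density above $1-\kappa/8$, and such a process percolates for small $\kappa$ [21]. Spheres belonging to adjacent served edges intersect. The allowed region thus has an unbounded component.

Each unit cube meets a bounded number of shells. The Hölder and Sobolev inequalities therefore give $\|Wu\|\le o(1)\|u\|_{H^1}$ as $\tau\to0$. Include $W$ in every $H_S$, compute the elliptic constants with $|V+W|\le4M+2$, and choose $\tau$ last. Then $W$ is absorbed in Eq. (5), in the lower bound on $H$, in the estimates behind Eq. (6), and in the isolated-rod argument. It does not depend on the offsets, so the multiscale analysis is unchanged. Since $W\le0$, the positive function $u$ is a supersolution of the unperturbed equation, and the comparison along rods still applies.

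The added shells are much thinner than the wavelength. They make the classically allowed patches infinite while leaving the quantum profile $f$ unchanged within $\varepsilon$.

---

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] E. Abrahams, P. W. Anderson, D. C. Licciardello and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[3] M. Piraud, A. Aspect and L. Sanchez-Palencia, Phys. Rev. A **85**, 063611 (2012), arXiv:1104.2314.

[4] M. Płodzień and K. Sacha, Phys. Rev. A **84**, 023624 (2011).

[5] M. Piraud and L. Sanchez-Palencia, arXiv:1209.1606, which extends the 1D calculation to third order.

[6] F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. **82**, 4062 (1999); F. M. Izrailev, A. A. Krokhin and N. M. Makarov, Phys. Rep. **512**, 125 (2012).

[7] V. A. Marchenko and I. V. Ostrovskii, Math. USSR Sb. **26**, 493 (1975).

[8] S. Kotani, Contemp. Math. **41**, 267 (1985); R. Carmona and S. Kotani, J. Stat. Phys. **46**, 1091 (1987).

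[9] M. Piraud, L. Pezzé and L. Sanchez-Palencia, arXiv:1211.5872.

[10] For light waves, see L. S. Froufe-Pérez, M. Engel, J. J. Sáenz and F. Scheffold, Proc. Natl. Acad. Sci. USA **114**, 9570 (2017).

[11] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, *ibid.* **124**, 285 (1989); F. Germinet and A. Klein, *ibid.* **222**, 415 (2001).

[12] W. Kirsch, P. Stollmann and G. Stolz, Random Oper. Stoch. Equ. **6**, 241 (1998).

[13] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint (2026), github.com/openai/math.

[14] E. Trubowitz, Commun. Pure Appl. Math. **30**, 321 (1977).

[15] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer), Theorem 4.1.9.

[16] W. Craig and B. Simon, Duke Math. J. **50**, 551 (1983).

[17] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

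[18] F. Wegner, Z. Phys. B **44**, 9 (1981). The common-shift argument follows P. Stollmann, Arch. Math. **75**, 307 (2000).

[19] B. Simon, Bull. Am. Math. Soc. **7**, 447 (1982).

[20] R. del Rio, S. Jitomirskaya, Y. Last and B. Simon, J. Anal. Math. **69**, 153 (1996).

[21] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997). The idea behind (P), of imposing a large-scale metric with random straight highways, comes from O. Häggström and R. Meester, Ann. Probab. **23**, 1511 (1995), and D. J. Aldous and W. S. Kendall, Adv. Appl. Probab. **40**, 1 (2008).
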